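\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A Killip--Simon theorem for Cauchy bi-orthogonal polynomials]{Sum rules and a Killip--Simon theorem for Cauchy bi-orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we characterise the measures whose Cauchy bi-orthogonal polynomials have square-summable recurrence coefficients relative to a constant background. For a Cauchy chain of any length and arbitrary compact intervals in $(0,\infty)$, this happens if and only if every measure of the chain satisfies the three conditions found by Killip and Simon for Jacobi matrices. The proof rests on an exact sum rule for the non-self-adjoint spectral problem. We also parametrise these chains by free positive sequences, and obtain global $\ell^2$ solutions of the lattice attached to the Cauchy two-matrix model.
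\end{abstract}
\maketitle

\section{Introduction}
Cauchy bi-orthogonal polynomials first arose in the inverse problem for Degasperis--Procesi peakons \cite{LS05}. They were then found to govern the Cauchy two-matrix model \cite{BGS09,BGS10} and its extension to a chain of $p$ matrices \cite{BB}. Given measures $\si_1,\dots,\si_p$ on $(0,\infty)$, they are the monic polynomials $P_n$ of degree $n$ with $\langle P_n,x^j\rangle=0$ for $j<n$, where
\begin{align*}
\langle f,g\rangle=\int\frac{f(x_1)g(x_p)}{\prod_{k=1}^{p-1}(x_k+x_{k+1})}\,d\si_1(x_1)\cdots d\si_p(x_p).
\end{align*}
The dual family belongs to the reversed chain. For $p=1$ the $P_n$ are orthogonal polynomials. For $p=2$ they obey the four-term relation
\begin{align}\label{four}
x(P_{n+1}+a_nP_n)=P_{n+2}+b_nP_{n+1}+c_nP_n+d_nP_{n-1}.
\end{align}
This is the spectral problem of the C-Toda lattice \cite{LL} when $\si_1=\si_2$, and of the asymmetric lattice of Chang, Li, Tsujimoto and Yu \cite{CLTY} in general. For any $p$ there is, as we shall see, a relation with $2p$ coefficient sequences,
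\begin{align}\label{rec}
x\sum_{j=0}^{p-1}a_{n,j}P_{n-1-j}=\sum_{j=0}^{p+1}b_{n,j}P_{n-j},\qquad a_{n,0}=b_{n,0}=1,\quad n\ge p+1.
\end{align}

Two questions lie behind the present work. The first is how properties of the measures translate into properties of the coefficients. For $p=1$ the model answer is due to Killip and Simon \cite{KS}. Let $\si$ be a compactly supported measure, and let $\si'$ be the density of its absolutely continuous part. We call $\si$ a \emph{Killip--Simon measure for} $\Delta=[r,s]$ if
\begin{enumerate}[(K1)]
\item $\supp\si$ consists of $\Delta$ and a set of points $E_i$ which can accumulate only at $r$ and $s$;
\item $\sum_i\dist(E_i,\Delta)^{3/2}<\infty$;
\item $\int_r^s\sqrt{(s-x)(x-r)}\,\log\si'(x)\,dx>-\infty$.
\end{enumerate}
Their theorem says that these conditions hold exactly when the Jacobi matrix of $\si$ is a Hilbert--Schmidt perturbation of the constant one with spectrum $\Delta$.

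For Cauchy polynomials and the closely related Nikishin systems \cite{N}, the known asymptotic results give sufficient conditions. Ratio asymptotics hold when the densities are positive almost everywhere \cite{ALR,FLM}, and strong asymptotics hold under Szeg\H{o}'s condition \cite{GL}. In the opposite direction, banded operators with positive bidiagonal factorisations have positive spectral measures \cite{AKV,BFM}, and finitely supported pairs of measures were parametrised in \cite{LS16}. We know of no equivalence of Killip--Simon type for $p\ge2$. Here the operator is not self-adjoint, one recurrence has to detect $p$ measures, and it is not evident that any trace formula should have a sign.

The second question concerns the lattices. The solutions in \cite{CLTY} are produced from measures, and one would like to know which initial data can be reached in this way.

We answer the first question for every $p$. Any intervals $\Delta_1,\dots,\Delta_p\subset(0,\infty)$ determine constants $a_j^0,b_j^0$. For measures with infinite compact supports in $(0,\infty)$, we prove that
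\begin{align*}
\sum_{n}\Big(\sum_j|a_{n,j}-a_j^0|^2+\sum_j|b_{n,j}-b_j^0|^2\Big)<\infty
\end{align*}
\emph{if and only if each $\si_k$ is a Killip--Simon measure for $\Delta_k$} (Theorem \ref{main}). This follows from an exact identity between a spectral entropy and a sum of non-negative terms (Theorem \ref{sumrule}). We also identify all coefficient sequences which occur, and this answers the second question in the $\ell^2$ class. When $p=2$ the pairing is invariant under $(x_1,x_2)\mapsto(x_1+c,x_2-c)$. So the result covers every pair for which $\supp\si_1$ and $-\supp\si_2$ have disjoint convex hulls.

The plan of combining a one-step identity with semicontinuity of entropy is that of \cite{KS}; see also \cite{S}. For $p=1$ our identity is the Marchenko--Pastur sum rule of Gamboa, Nagel and Rouault \cite{GNR}. Inverse measures and the Riemann surface used below are standard tools for Nikishin systems \cite{FL,ALR}. What is new here is a stripping algorithm for the whole chain, under which one trace splits into $2p$ free positive parameters, together with $p$ weights that turn this splitting into a sum rule.

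Section \ref{pol} constructs the algorithm, derives \eqref{rec} and solves the case of constant coefficients. Section \ref{sum} contains the sum rule, the main theorem and the application to time evolutions. The last section describes what remains open.

\section{Cauchy bi-orthogonal polynomials of a chain}\label{pol}
\subsection{Orthogonality and recurrence relation}
A \emph{chain} is a $p$-tuple $\si=(\si_1,\dots,\si_p)$ of finite positive measures, each with infinite compact support in $(0,\infty)$. We write
\begin{align*}
\hat\rho(z)=\int\frac{d\rho(x)}{z+x},\qquad \cC_kf=\widehat{f\si_k},\qquad \nu_1=\si_1,\quad\nu_k=\hat\nu_{k-1}\si_k,
\end{align*}
with the convention $\hat\nu_0=\hat\nu_{p+1}=1$. Constant factors in the $\si_k$ do not affect the $P_n$, and we always choose them so that the $\nu_k$ are probability measures. Then $\si$ and $\nu$ determine each other. The orthogonality conditions say that
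\begin{align}\label{orth}
\cC_p\cdots\cC_1P_n(z)=O(z^{-n-1}),\qquad z\to\infty.
\end{align}

Let $f\equiv g$ mean that $f-g$ continues analytically across $(-\infty,0]$. For a signed measure $\rho$ with compact support in $(0,\infty)$, we have $\hat\rho\equiv0$ only if $\rho=0$. If $g$ is analytic near $[0,\infty)$, then
\begin{align}\label{mult}
g(-z)\hat\rho(z)\equiv\widehat{g\rho}(z),
\end{align}
because $(g(-z)-g(x))/(z+x)$ is analytic there. If $\rho$ is a probability measure with infinite support and mean $\beta$, the Herglotz representation gives
\begin{align}\label{inv}
\frac1{\hat\rho(z)}=z+\beta-\widehat{\rho^*}(z),\qquad (\rho^*)'(x)=\frac{\rho'(x)}{|\hat\rho(-x+i0)|^2}\quad\text{a.e.}
\end{align}
Here $\rho^*$ is a positive measure, whose support is infinite and lies in the convex hull of $\supp\rho$.

Our basic operation is the \emph{step} $\si\mapsto\si^+$, defined for $k=1,\dots,p$ in turn by
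\begin{align}\label{step}
\si_k^+=w_k^{-1}\,\hat\nu_{k+1}\,\nu_k^*,\qquad \nu_k^+=\hat\nu^+_{k-1}\si_k^+.
\end{align}
The constant $w_k>0$ makes $\nu_k^+$ a probability measure. The step does not enlarge the convex hulls of the supports. On chains supported in a fixed compact subset of $(0,\infty)$, both $\si^+$ and the $w_k$ depend weakly continuously on $\si$.

Let $\si^{(n)}$ be the $n$-th iterate, with associated $\nu_{k,n}$ and $w_{k,n}$, and put $m_{k,n}=\hat\nu_{k,n}$. With $z_k=(-1)^{k-1}z$, define
\begin{align}\label{t}
c_{k,n}=\prod_{j<k}w_{j,n},\qquad t_{k,n}(z)=c_{k,n}\frac{m_{k-1,n+1}(-z_k)}{m_{k,n}(z_k)},\qquad 1\le k\le p+1.
\end{align}
The \emph{parameters} of the chain are the $2p$ positive sequences
\begin{align*}
\al_{k,n}=t_{k,n}(0)\quad(1\le k\le p+1),\qquad \ga_{k,n}=c_{k,n}=-t_{k,n}(\infty)\quad(2\le k\le p).
\end{align*}
Below, $\La$ is the shift $n\mapsto n+1$, and sequences act by multiplication.

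\begin{proposition}\label{factor}
The operator $\cL(z)=(1-t_{p+1}\La)\cdots(1-t_1\La)$ equals $\cA-z\cD$, where
\begin{align*}
\cA=(1-\al_{p+1}\La)\cdots(1-\al_1\La),\qquad \cD=(1+\ga_p\La)\cdots(1+\ga_2\La)\La.
\end{align*}
Moreover, the mean $\beta_n$ of $\nu_{1,n}$ is
\begin{align}\label{trace}
\beta_n=\sum_{k=1}^{p+1}\al_{k,n}+\sum_{k=2}^p\ga_{k,n}.
\end{align}
\end{proposition}
\begin{proof}
For $1\le k\le p$, consider
\begin{align*}
(1-t_{k+1}\La)(1-t_k\La)=1-(t_{k+1,n}+t_{k,n})\La+t_{k+1,n}t_{k,n+1}\La^2
\end{align*}
on the half-line $z_k\le0$. The last coefficient is analytic there, since $m_{k,n+1}$ cancels in the product. In the variable $z_k$, formulae \eqref{mult} and \eqref{inv} give
\begin{align}\label{sing}
t_{k,n}\equiv-c_{k,n}\big(m_{k-1,n+1}\nu_{k,n}^*\big)^{\wedge},\qquad t_{k+1,n}\equiv c_{k+1,n}\big(\nu_{k,n+1}/m_{k+1,n}\big)^{\wedge}.
\end{align}
These two terms cancel by \eqref{step}.

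On $z\le0$, group the factors of $\cL$ into such pairs with $k$ odd. On $z\ge0$, group them with $k$ even. Any factor left over is analytic on the half-line in question. Hence the entries of $\cL$ are entire. At infinity,
\begin{align*}
t_{1,n}=z+\beta_n+o(1),\qquad t_{k,n}\to-\ga_{k,n}\quad(2\le k\le p),\qquad t_{p+1,n}\to0.
\end{align*}
So $\cL/z\to-\cD$, and $\cL=\cA-z\cD$ by Liouville's theorem. The coefficient of $\La$ gives $\sum_kt_{k,n}=z+\sum_k\al_{k,n}$, and letting $z\to\infty$ we obtain \eqref{trace}.
\end{proof}

\begin{proposition}\label{recurrence}
The polynomials $P_n$ exist and are unique. For $n\ge p+1$ they satisfy
\begin{align}\label{rec2}
x\La^{-1}(1-\La^{-1}\ga_2)\cdots(1-\La^{-1}\ga_p)P=(1+\La^{-1}\al_1)\cdots(1+\La^{-1}\al_{p+1})P.
\end{align}
This is the only relation of the form \eqref{rec} in which the sum on the left is annihilated by the functionals $\varphi_k(P)=\int\cC_{k-1}\cdots\cC_1P\,d\si_k$ for $1\le k<p$.
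\end{proposition}
\begin{proof}
Let $P$ be monic of degree $d\ge1$, and put $f_0=P$, $f_k=\cC_kf_{k-1}$ and $g_k=f_k/\hat\nu_k$. Then $f_{k+1}=\widehat{g_k\nu_{k+1}}$. Define
\begin{align*}
H_k(z)=g_k(z)\hat\nu_{k+1}(-z)-f_{k+1}(-z)\quad(0\le k<p),\qquad H_p=g_p.
\end{align*}
By \eqref{mult} these functions are analytic off the negative axis, and $-H_0$ is a monic polynomial of degree $d-1$. Since $g_k(z)=g_{k-1}(-z)-H_{k-1}(-z)/\hat\nu_k(z)$, we have for $1\le k\le p$
\begin{align*}
H_k(z)\equiv\hat\nu_{k+1}(-z)g_k(z)\equiv\hat\nu_{k+1}(-z)H_{k-1}(-z)\widehat{\nu_k^*}(z)\equiv w_k\,\cC_k^+H_{k-1}(z),
\end{align*}
where $\cC_k^+$ is formed with $\si_k^+$. The functions $H_1,\dots,H_{p-1}$ vanish at infinity, and so does $H_p$ if $f_p=O(z^{-2})$. In that case Liouville's theorem gives $H_k=w_k\cC_k^+H_{k-1}$ for all $k$, whence
\begin{align*}
f_p=-w_1\cdots w_p\,\hat\nu_p\,\cC_p^+\cdots\cC_1^+(-H_0).
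\end{align*}
If $f_p=O(z^{-d-1})$, this can be repeated $d$ times. As $\cC_p\cdots\cC_11=\hat\nu_p$, we get
\begin{align}\label{second}
(-1)^df_p(z_p)=m_{p,0}(z_p)\prod_{j<d}t_{p+1,j}(z),
\end{align}
which also holds for $d=0$. The right side has exact order $z^{-d-1}$. Therefore every non-zero solution of \eqref{orth} of degree at most $n$ has degree exactly $n$. This proves existence and uniqueness.

Put $\Phi^k_n(z)=(-1)^n(\cC_k\cdots\cC_1P_n)(z_k)$, so that $\Phi_n^0(z)=(-1)^nP_n(-z)$. By \eqref{second}, $(1-\La^{-1}t_{p+1})\Phi^p=0$ for $n\ge1$. Hence $\cL^T\Phi^p=0$ for $n\ge p+1$.

Suppose that $\cL^T\Phi^k=0$ for some $k\ge1$. The entries of $\cL$ are polynomials, so \eqref{mult} shows that $\cL^T\Phi^{k-1}$ vanishes for $z_{k-1}\in\supp\si_k$. It therefore vanishes identically. Descending to $k=0$ gives \eqref{rec2}.

Letting $z\to\infty$ in $\cL^T\Phi^k=0$ shows that $\sum_ja_{n,j}\varphi_k(P_{n-1-j})=0$. If these $p-1$ conditions did not determine the $a_{n,j}$, a non-trivial combination $\varphi$ of $\varphi_1,\dots,\varphi_{p-1}$ would vanish on $P_{n-p},\dots,P_{n-2}$. The recurrence for $\varphi(P_i)$ has non-zero extreme coefficients, so $\varphi$ would vanish on all $P_i$ with $i\ge1$. It would then be a multiple of $\varphi_p=\langle\,\cdot\,,1\rangle$.

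However, $\varphi_k(P)=\int P\,(\cC_2\cdots\cC_k1)\,d\si_1$, and the functions $1,\cC_21,\dots,\cC_2\cdots\cC_p1$ are linearly independent on $\supp\si_1$. Indeed, a linear relation extends analytically, and its constant term vanishes by the behaviour at infinity. One then removes $\cC_2$ and repeats.
\end{proof}

For $p=2$ the condition $\varphi_1(P_{n+1}+a_nP_n)=0$ is the usual definition of $a_n$ in \eqref{four}. In this case \eqref{rec2} reads
\begin{align*}
a_n=-\ga_{2,n},\quad b_n=\sum_k\al_{k,n+1},\quad c_n=\sum_{i<j}\al_{i,n+1}\al_{j,n},\quad d_n=\al_{1,n+1}\al_{2,n}\al_{3,n-1}.
\end{align*}
For every $p$, the coefficients of \eqref{rec} are, up to sign, the entries of $\cA$ and $\cD$.

\subsection{Recovering the measures from the coefficients}
We first show that the parameters can be prescribed freely.

\begin{lemma}\label{back}
Given a chain $\si^+$ and positive numbers $\al_1,\dots,\al_{p+1},\ga_2,\dots,\ga_p$, there is exactly one chain $\si$ which is sent to $\si^+$ and has these parameters at $n=0$. Each $w_{k,n}$ is a function of finitely many parameters.
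\end{lemma}
\begin{proof}
The definitions force $c_1=1$, $c_k=\ga_k$ for $2\le k\le p$, and
\begin{align*}
c_{p+1}=\frac{\al_{p+1}}{\hat\nu_p^+(0)},\qquad w_k=\frac{c_{k+1}}{c_k},\qquad \hat\nu_k(0)=\frac{c_k\hat\nu_{k-1}^+(0)}{\al_k}.
\end{align*}
Induction on $k$ in the last formula expresses $m_{k,n}(0)$ through finitely many parameters, and the second claim follows. For $k=p,\dots,1$ in turn, we must set $\nu_k^*=w_k\si_k^+/\hat\nu_{k+1}$ and
\begin{align*}
\frac1{\hat\nu_k(z)}=\frac1{\hat\nu_k(0)}+z+\int\Big(\frac1x-\frac1{z+x}\Big)d\nu_k^*(x).
\end{align*}
The right side is a non-rational Herglotz function. It is analytic and positive on $[0,\infty)$, and equals $z+O(1)$ near infinity. So it defines a probability measure $\nu_k$ with infinite compact support in $(0,\infty)$.
\end{proof}

\begin{lemma}\label{conv}
Let $\si^{[N]}$ and $\si$ be chains such that every entry of $\cA^{[N]}$ and $\cD^{[N]}$ converges to the corresponding entry for $\si$. Assume that either
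\begin{enumerate}[(a)]
\item $w_{k,n}^{[N]}\to w_{k,n}$ for all $k,n$, or
\item all supports lie in one compact subset of $(0,\infty)$.
\end{enumerate}
Then $\nu_k^{[N]}\to\nu_k$ weakly for every $k$.
\end{lemma}
\begin{proof}
The sequence $\prod_{j<n}m_{1,j}$ is annihilated by $1-t_1\La$, hence by $\cL$. Thus
\begin{align*}
\frac1{m_{1,n}}=z-\cA_{n,n+1}+\sum_{j=2}^{p+1}(z\cD_{n,n+j}-\cA_{n,n+j})\,m_{1,n+1}\cdots m_{1,n+j-1}.
\end{align*}
The coefficient of $z^{-r}$ expresses the moment of order $r+1$ of $\nu_{1,n}$ through moments of order at most $r$ of $\nu_{1,n},\dots,\nu_{1,n+p}$. By induction, each moment is a polynomial in finitely many entries of $\cA$ and $\cD$. As $\nu_{1,n}$ is determined by its moments, $m^{[N]}_{1,n}\to m_{1,n}$ for every $n$.

Suppose that $m^{[N]}_{j,n}\to m_{j,n}$ for all $n$ and all $j\le k$, where $k<p$. Then $(\nu^{[N]}_{k,n})^*\to\nu_{k,n}^*$ vaguely on $(0,\infty)$. Fix $n$. By Montel's theorem, any subsequence has a further one along which $m^{[N]}_{k+1,n}\to\tilde m$ and $w^{[N]}_{k,n}\to\tilde w\in[0,\infty]$. Pass to the limit in
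\begin{align*}
m_{k+1,n}\,\nu_{k,n}^*=w_{k,n}\,\nu_{k,n+1}/m_{k-1,n+1}.
\end{align*}
We find that $\tilde w<\infty$ and $\tilde m=(\tilde w/w_{k,n})\,m_{k+1,n}$ on $\supp\nu_{k,n}^*$, hence everywhere. The constant factor is $1$ in case (a). It is also $1$ in case (b), where $\tilde m$ is the transform of a probability measure. This completes the induction.
\end{proof}

\begin{lemma}\label{miura}
Let the sequences $y_1,\dots,y_q$ converge to non-zero limits $y_k^0$ with distinct moduli. Suppose that the coefficients of $(1-y_q\La)\cdots(1-y_1\La)$ differ from their limits by $\ell^2$ sequences. Then $y_k-y_k^0\in\ell^2$ for every $k$.
\end{lemma}
\begin{proof}
Put $u=y-y^0$. The deviation of the coefficients is $v=Ju+r$, where $J$ is a finite convolution and $|r(n)|\le C\sum_{i=0}^{q-1}|u(n+i)|^2$. On a mode $u_k(n)=\epsilon_k\zeta^n$ with $|\zeta|=1$, the linearised product is $-\zeta^n\La\sum_k\epsilon_k\pi_k(\La)$, where
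\begin{align*}
\pi_k(\lambda)=\prod_{j>k}(1-\zeta y_j^0\lambda)\prod_{j<k}(1-y_j^0\lambda).
\end{align*}
These polynomials are linearly independent. Indeed, only $\pi_1$ is non-zero at $1/y_1^0$, and one can divide the others by $1-y_1^0\lambda$ and repeat. So the symbol of $J$ is invertible on the unit circle, and $J$ is invertible on $\ell^2(\mathbb Z;\mathbb C^q)$. Applying this to the restriction of $u$ to $[n_0,N]$ gives
\begin{align*}
\|u\|_{\ell^2[n_0,N]}\le C\Big(1+\|v\|_{\ell^2}+\sup_{n\ge n_0}|u(n)|\,\|u\|_{\ell^2[n_0,N]}\Big),
\end{align*}
with $C$ independent of $n_0$ and $N$. Take $n_0$ large and let $N\to\infty$.
\end{proof}

\subsection{Special case: constant coefficients}
From now on we fix non-degenerate compact intervals $\Delta_1,\dots,\Delta_p\subset(0,\infty)$ and put $I_k=(-1)^k\Delta_k$. Take $p+1$ copies of the $z$-sphere, and glue the $k$-th to the $(k+1)$-th crosswise along $I_k$. The resulting surface has genus zero. Let $t$ be its conformal map onto the sphere such that $t=z+O(1)$ at infinity on the first sheet and $t=0$ at infinity on the last sheet. Let $t_k(z)$ be its branch on the $k$-th sheet.

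By uniqueness, $t$ commutes with complex conjugation. Being injective, it is real only at the fixed points of conjugation. Hence, on the interior of $I_k$,
\begin{align}\label{glue}
t_{k+1}(z+i0)=\overline{t_k(z+i0)},\qquad \operatorname{Im}t_k(z+i0)\ne0.
\end{align}
Since $t$ is a local coordinate at the branch points, $t_k-t_{k+1}$ vanishes exactly like a square root at both ends of $I_k$.

\begin{proposition}\label{free}
There is a chain $\si^0$ with $(\si^0)^+=\si^0$ and $t_{k,n}=t_k$ for all $n$. Each $\si^0_k$ is absolutely continuous on $\Delta_k=[r_k,s_k]$, with density comparable to $\sqrt{(s_k-x)(x-r_k)}$.
\end{proposition}
\begin{proof}
For $k\le p$, the product $u_k=t_1\cdots t_k$ is analytic and zero-free off $I_k$. It has a simple pole at infinity, and is bounded away from $0$ and $\infty$ near $I_k$. Also $u_0=1$, and $u_{p+1}$ is a non-zero constant.

On $I_k$ the function $u_{k-1}$ is real and does not vanish. By \eqref{glue}, the imaginary part of $1/u_k=1/(u_{k-1}t_k)$ has constant sign on the upper side of $I_k$. So $1/u_k$ is a real multiple of $\hat\nu^0_k(z_k)$, where $\nu_k^0$ is a probability measure with density of the stated size. The measure $(\nu_k^0)^*$ is absolutely continuous, because $u_k$ is bounded near $I_k$.

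By \eqref{glue} again, $|u_k|^2=u_{k-1}u_{k+1}$ on $I_k$. Thus $\hat\nu^0_{k-1}\hat\nu^0_{k+1}(\nu_k^0)^*$ is proportional to $\nu_k^0$, and $\nu^0$ is fixed by the step.

Finally, \eqref{t} gives $t_{k,n}=\lambda_kt_k$ with constants $\lambda_k$, and $\lambda_1=1$. Neither $t_k+t_{k+1}$ nor $t_{k,n}+t_{k+1,n}$ jumps across $I_k$, whereas $t_k$ does. Hence $\lambda_{k+1}=\lambda_k$.
\end{proof}

The parameters of $\si^0$ are therefore $\al_k^0=t_k(0)$ and $\ga_k^0=-t_k(\infty)$. They are positive. Within each family they are distinct, since $t$ is injective. The inverse of $t$ is the symbol of the constant recurrence,
\begin{align*}
z=\frac{\prod_{k=1}^{p+1}(t-\al_k^0)}{t\prod_{k=2}^p(t+\ga_k^0)},
\end{align*}
and its coefficients are given by
\begin{align}\label{const}
\sum_ja_j^0\lambda^j=\prod_{k=2}^p(1-\ga_k^0\lambda),\qquad \sum_jb_j^0\lambda^j=\prod_{k=1}^{p+1}(1+\al_k^0\lambda).
\end{align}

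\section{The sum rule and its consequences}\label{sum}
\subsection{Weights and the one-step identity}
Define measures $\omega_k$ on $\Delta_k$ by
\begin{align*}
d\omega_k(x)=\frac{|\operatorname{Im}t_k((-1)^kx+i0)|}{\pi x}\,dx,\qquad 1\le k\le p,
\end{align*}
and put $\omega_0=\omega_{p+1}=0$ and $\ga^0_{p+1}=0$. The density of $\omega_k$ is comparable to $\sqrt{(s_k-x)(x-r_k)}$. For $x>0$ let
\begin{align}\label{F}
\begin{aligned}
F_k(x)={}&\delta_{k,1}x-(\al_k^0-\al_{k+1}^0)\log x-2\int\log|x-y|\,d\omega_k(y)\\
&+\int\log(x+y)\,d(\omega_{k-1}+\omega_{k+1})(y)-C_k,
\end{aligned}
\end{align}
where $C_k$ is chosen so that $F_k(r_k)=0$.

\begin{proposition}\label{weights}
The mass of $\omega_k$ is $\kappa_k=\sum_{j=k+1}^{p+1}(\al_j^0+\ga_j^0)$. The function $F_k$ vanishes on $\Delta_k$, decreases strictly to the left of it and increases strictly to the right of it. It is comparable to $\dist(x,\Delta_k)^{3/2}$ near $\Delta_k$, and tends to $+\infty$ at $0$ and at $\infty$.
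\end{proposition}
\begin{proof}
The sum $S_k=t_1+\dots+t_k$ is analytic off $I_k$ and equals $z+O(1)$ at infinity. By \eqref{sing}, its singular part is $-\widehat{x\omega_k}(z_k)$. Therefore
\begin{align*}
S_k(z)=z+S_k(0)+z_k\hat\omega_k(z_k),\qquad 1\le k\le p+1.
\end{align*}
Letting $z\to\infty$ and using \eqref{trace} gives the mass. Now $t_k-t_{k+1}=2S_k-S_{k-1}-S_{k+1}$, with $S_0=0$. At $z_k=-x$ this equals
\begin{align*}
\al_k^0-\al_{k+1}^0-\delta_{k,1}x-x\big[2\hat\omega_k(-x)+\hat\omega_{k-1}(x)+\hat\omega_{k+1}(x)\big].
\end{align*}
Comparison with \eqref{F} shows that
\begin{align*}
xF_k'(x)=-\operatorname{Re}\,(t_k-t_{k+1})((-1)^kx).
\end{align*}

The right side vanishes on $\Delta_k$ by \eqref{glue}. Off $\Delta_k$ the difference $t_k-t_{k+1}$ is real and non-zero, because $t$ is injective. For the same reason it stays away from zero as $x\to0$ and as $x\to\infty$. It has square-root zeros at the ends of $\Delta_k$.

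Only the sign remains. As $x$ approaches $\Delta_k$ from either side,
\begin{align*}
F_k''(x)=2\int\frac{d\omega_k(y)}{(x-y)^2}+O(1)\to+\infty.
\end{align*}
So $F_k'$ is negative on the left and positive on the right.
\end{proof}

We now introduce the two sides of the sum rule. The spectral side is
\begin{align}\label{E}
\cE(\si)=\sum_{k=1}^p\Bigg[\int\log\frac{(\si_k^0)'}{\si_k'}\,d\omega_k+\sum_{x\in\supp\si_k\setminus\Delta_k}F_k(x)+\al_{k+1}^0\log\frac{\hat\nu_k(0)}{\hat\nu_k^0(0)}\Bigg],
\end{align}
with values in $(-\infty,\infty]$. The inner sum is infinite unless $\supp\si_k\setminus\Delta_k$ can accumulate only at $r_k$ and $s_k$. By Propositions \ref{free} and \ref{weights},
\begin{align}\label{finite}
\cE(\si)<\infty\iff\text{each $\si_k$ is a Killip--Simon measure for $\Delta_k$.}
\end{align}
On the coefficient side, with $G(y)=y-1-\log y\ge0$, we put
\begin{align*}
\cG_n(\si)=\sum_{k=1}^{p+1}\al_k^0\,G\Big(\frac{\al_{k,n}}{\al_k^0}\Big)+\sum_{k=2}^p\ga_k^0\,G\Big(\frac{\ga_{k,n}}{\ga_k^0}\Big).
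\end{align*}

\begin{proposition}\label{onestep}
For every chain, $\cE(\si)=\cG_0(\si)+\cE(\si^+)$.
\end{proposition}
\begin{proof}
Fix $k$. Suppose that $\supp\nu_k\setminus\Delta_k$ accumulates at a point outside $\Delta_k$. Then so does $\supp\nu_k^*\setminus\Delta_k$ by \eqref{inv}, and both sides are infinite. We may therefore exclude this case.

Take $x_0>0$ to the left of $\Delta_k\cup\supp\nu_k$. The exponential representation of Herglotz functions \cite{AD} gives a compactly supported function $\xi$, with $0\le\xi\le1$, such that
\begin{align}\label{exp}
\log\hat\nu_k(z)=-\log(z+x_0)-\int_{x_0}^\infty\frac{\xi(x)\,dx}{z+x}.
\end{align}
Put $T(f)=f(x_0)+\int_{x_0}^\infty f'\xi\,dx$. By \eqref{exp}, $T(1)=1$, $T(x)$ is the mean of $\nu_k$, and $T(\log(x+y))=-\log\hat\nu_k(y)$ for $y\ge0$. The Hilbert transform is skew-adjoint on $L^2$, so the boundary values of \eqref{exp} also give
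\begin{align*}
T\Big(\int\log|x-y|\,d\omega_k(y)\Big)=-\int\log|\hat\nu_k(-y+i0)|\,d\omega_k(y).
\end{align*}
Consequently
\begin{align}\label{TF}
\begin{aligned}
T(F_k)={}&\delta_{k,1}\beta_0+(\al_k^0-\al_{k+1}^0)\log\hat\nu_k(0)+2\int\log|\hat\nu_k(-y+i0)|\,d\omega_k(y)\\
&-\int\log\hat\nu_k\,d(\omega_{k-1}+\omega_{k+1})-C_k.
\end{aligned}
\end{align}

Outside $\Delta_k$, the function $\xi$ equals $1$ where $\hat\nu_k(-x)>0$ and $0$ where $\hat\nu_k(-x)<0$. It jumps down at the atoms of $\nu_k$ and up at the atoms of $\nu_k^*$, and these interlace. On each side of $\Delta_k$ the function $F_k$ decreases to zero towards $\Delta_k$. Integrating $F_k'\xi$ thus produces convergent alternating series, and
\begin{align}\label{out}
\sum_{\supp\si_k\setminus\Delta_k}F_k=T(F_k)+\sum_{\supp\si_k^+\setminus\Delta_k}F_k,
\end{align}
whether or not the sums are finite. For the densities, \eqref{inv} and \eqref{step} give
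\begin{align}\label{dens}
-\int\log\si_k'\,d\omega_k=-\int\log(\si_k^+)'\,d\omega_k+\int\log\frac{\hat\nu_{k-1}(y)\hat\nu_{k+1}(y)}{w_k|\hat\nu_k(-y+i0)|^2}\,d\omega_k(y),
\end{align}
where the last integral is finite.

Add \eqref{out} and \eqref{dens}, insert \eqref{TF} and sum over $k$. All integrals of $\log|\hat\nu_j|$ cancel. Including the last term of \eqref{E}, we obtain $\cE(\si)=\cE(\si^+)+X$, with
\begin{align*}
X=\beta_0+\sum_{k=1}^p\big[\al_k^0\log\hat\nu_k(0)-\al_{k+1}^0\log\hat\nu_k^+(0)-\kappa_k\log w_k\big]-\sum_{k=1}^pC_k.
\end{align*}
By the formula for $\kappa_k$,
\begin{align*}
\sum_{k=1}^p\kappa_k\log w_k=\sum_{k=2}^{p+1}(\al_k^0+\ga_k^0)\log c_{k,0}.
\end{align*}
So \eqref{t} and \eqref{trace} turn $X$ into
\begin{align*}
X=\sum_{k=1}^{p+1}(\al_{k,0}-\al_k^0\log\al_{k,0})+\sum_{k=2}^p(\ga_{k,0}-\ga_k^0\log\ga_{k,0})-\sum_{k=1}^pC_k.
\end{align*}
Thus $X-\cG_0(\si)$ does not depend on $\si$. It vanishes for $\si=\si^0$, and the proof is complete.
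\end{proof}

\begin{lemma}\label{lsc}
There is a constant $C$, depending only on the intervals, such that every chain satisfies
\begin{align}\label{lower}
\cE(\si)\ge\sum_{k=1}^p\ \sum_{\supp\si_k\setminus\Delta_k}F_k-C.
\end{align}
Moreover, if $\si^{[N]}$ and $\si$ are chains with $\nu_k^{[N]}\to\nu_k$ weakly for every $k$, then $\cE(\si)\le\liminf\cE(\si^{[N]})$.
\end{lemma}
\begin{proof}
In \eqref{E} write $\log\si_k'=\log\nu_k'-\log\hat\nu_{k-1}$. Let $q_k=\nu_k(\Delta_k)\le1$. We may assume $q_k>0$, since otherwise $\cE=\infty$. Jensen's inequality gives
\begin{align*}
-\int\log\nu_k'\,d\omega_k\ge-\kappa_k\log q_k-C.
\end{align*}
Also $\hat\nu_k(y)\ge q_k/(y+s_k)$ for $y\ge0$. With $\kappa_{p+1}=0$, the total coefficient of $\log q_k$ in the resulting lower bound is
\begin{align*}
-\kappa_k+\kappa_{k+1}+\al_{k+1}^0=-\ga_{k+1}^0\le0.
\end{align*}
This proves \eqref{lower}.

For the second claim, we check each term. Up to a constant, $-\int\log\nu_k'\,d\omega_k$ is the relative entropy of $\omega_k$ with respect to $\nu_k$, which is weakly lower semicontinuous \cite{KS,S}. The term $\int\log\hat\nu_{k-1}\,d\omega_k$ is continuous, and $\hat\nu_k(0)=\int x^{-1}d\nu_k$ is lower semicontinuous. The sum of $F_k$ is lower semicontinuous too, because any finite subset of $\supp\nu_k$ is approximated by points of $\supp\nu_k^{[N]}$.
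\end{proof}

\subsection{The Killip--Simon theorem}
We can now sum the one-step identity.

\begin{theorem}\label{sumrule}
For every $p\ge1$, all intervals $\Delta_1,\dots,\Delta_p\subset(0,\infty)$ and every chain $\si$,
\begin{align*}
\cE(\si)=\sum_{n=0}^\infty\Bigg[\sum_{k=1}^{p+1}\al_k^0\,G\Big(\frac{\al_{k,n}}{\al_k^0}\Big)+\sum_{k=2}^p\ga_k^0\,G\Big(\frac{\ga_{k,n}}{\ga_k^0}\Big)\Bigg]
\end{align*}
as an identity in $[0,\infty]$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{back} $N$ times, starting from $\si^0$. This gives a chain $\si^{[N]}$ with the parameters of $\si$ for $n<N$ and those of $\si^0$ for $n\ge N$. By Proposition \ref{onestep},
\begin{align}\label{approx}
\cE(\si^{[N]})=\sum_{n<N}\cG_n.
\end{align}
Each entry of $\cA^{[N]}$ and $\cD^{[N]}$, and each $w^{[N]}_{k,n}$, equals its counterpart for $\si$ when $N$ is large. Lemmas \ref{conv}(a) and \ref{lsc} yield $\cE(\si)\le\sum_n\cG_n$.

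For the reverse inequality we may assume $\cE(\si)<\infty$. Iterating Proposition \ref{onestep} gives
\begin{align*}
\cE(\si)=\sum_{n<N}\cG_n+\cE(\si^{(N)}).
\end{align*}
By \eqref{lower}, the series $\sum_n\cG_n$ converges. So the parameters of $\si^{(N)}$ tend to those of $\si^0$. The supports of the $\si^{(N)}$ stay in a fixed compact set, and Lemma \ref{conv}(b) shows that $\nu_{k,N}\to\nu_k^0$. By Lemma \ref{lsc}, $\liminf\cE(\si^{(N)})\ge\cE(\si^0)=0$. Hence $\cE(\si)\ge\sum_n\cG_n$.
\end{proof}

\begin{theorem}\label{main}
Let $p\ge1$, let $\Delta_1,\dots,\Delta_p\subset(0,\infty)$ be non-degenerate compact intervals, and let $a_j^0,b_j^0$ be given by \eqref{const}. For a chain $\si$ the following are equivalent:
\begin{enumerate}[(i)]
\item each $\si_k$ is a Killip--Simon measure for $\Delta_k$;
\item the sequences $\al_{k,n}-\al_k^0$ and $\ga_{k,n}-\ga_k^0$ belong to $\ell^2$;
\item the coefficients of \eqref{rec} are such that all $a_{n,j}-a_j^0$ and $b_{n,j}-b_j^0$ belong to $\ell^2$.
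\end{enumerate}
Moreover, any $2p$ positive sequences satisfying (ii) are the parameters of exactly one normalised chain.
\end{theorem}
\begin{proof}
For a positive sequence, $\sum G(y_n)<\infty$ if and only if $\sum(y_n-1)^2<\infty$. So (i) and (ii) are equivalent by \eqref{finite} and Theorem \ref{sumrule}. Formula \eqref{rec2} shows that (ii) implies (iii).

Assume (iii). The entries of $\cA$ and $\cD$ for $\si^{(N)}$ converge to those for $\si^0$, so $\nu_{k,N}\to\nu_k^0$ by Lemma \ref{conv}(b). By continuity of the step, $\al_{k,N}\to\al_k^0$ and $\ga_{k,N}\to\ga_k^0$. Lemma \ref{miura}, applied to $\cA$ and to $\cD\La^{-1}$, now gives (ii).

For the last claim, take positive sequences satisfying (ii), and build $\si^{[N]}$ from them as in the previous proof. By \eqref{approx}, $\cE(\si^{[N]})$ is bounded. Since $F_k\to\infty$ at $0$ and $\infty$, \eqref{lower} confines all supports to one compact subset of $(0,\infty)$. Choose a subsequence along which every $\nu_k^{[N]}$ converges weakly.

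On this compact set $\log\hat\nu_k^{[N]}(y)$ is uniformly bounded for bounded $y\ge0$. So each of the $p$ entropy terms is bounded along the sequence. By semicontinuity the limits have finite entropy, hence infinite support, and they define a chain. Continuity of the step shows that this chain has the prescribed parameters. Uniqueness is Lemma \ref{conv}(b) for a constant sequence.
\end{proof}

\begin{remark}
Condition (i) is symmetric under reversal of the chain. So the recurrence for the $P_n$ has property (iii) if and only if the recurrence for the dual family has it. Property (iii) forces all $p$ measures to have positive density almost everywhere on their intervals, which extends to chains the phenomenon discovered by Deift and Killip \cite{DK}. It places no restriction on the singular parts inside the intervals.
\end{remark}

\subsection{Time evolutions}
Let $\si(\tau)$ be the normalisation of $(e^{\tau x}\si_1,\dots,e^{\tau x}\si_p)$. For $p=2$ it is shown in \cite[\S3.1]{CLTY} that the recurrence coefficients of $\si(\tau)$ and of the reversed chain solve the asymmetric C-Toda lattice. The tau function is the partition function of the Cauchy two-matrix model.

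\begin{corollary}
Prescribe at $\tau=0$ any positive sequences satisfying (ii). The corresponding chain $\si(\tau)$ satisfies (i)--(iii) for all real $\tau$, and
\begin{align*}
\Big|\sum_n\cG_n(\si(\tau))-\sum_n\cG_n(\si(0))\Big|\le C|\tau|,
\end{align*}
where $C$ depends on the initial data. In particular, for $p=2$ all such data give rise to a global matrix integral solution of the lattice, whose recurrence coefficients stay at finite $\ell^2$ distance from constants.
\end{corollary}
\begin{proof}
The chain $\si(0)$ exists by Theorem \ref{main}. The measure $\si_k(\tau)$ has the same support as $\si_k(0)$, and their ratio lies between $e^{-C|\tau|}$ and $e^{C|\tau|}$. Hence \eqref{E} changes by at most a constant times $|\tau|$. Now apply Theorems \ref{sumrule} and \ref{main}.
\end{proof}

\section{Concluding remarks}
We have obtained an exact dictionary between the measures of a Cauchy chain and its recurrence coefficients in the $\ell^2$ class. The positivity comes from \eqref{trace}. The mean of the first measure is a sum of $2p$ free positive parameters, and the weights $\omega_k$ supply precisely the logarithms that make each summand a multiple of $G$.

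Three cases are not covered. The first is that of intervals which meet at the origin, where the numbers $\al_k^0$ coalesce and Lemma \ref{miura} no longer applies. The second is that of the polynomials of \cite{CLTY} with $(\theta_1,\theta_2)\ne(1,1)$, whose longer recurrences seem to require chains containing measures of unbounded support. The third is that of Nikishin systems of three or more measures whose supports do not alternate about a point. There the algorithm \eqref{step} still makes sense up to signs, but the parameters are no longer all positive, and another source of convexity is needed.

\end{document}
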